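\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\new\relax
\newcommand{\ind}{\mathbf 1}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\gep}{\varepsilon}
\newcommand{\tf}{\mathtt F}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Disordered weakly self-avoiding walk in dimension $4$]{Marginal relevance of disorder for the weakly self-avoiding walk in dimension $4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

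\begin{abstract}
We study the weakly self-avoiding walk on $\bbZ^4$ in an i.i.d.\ random environment. Four is the critical dimension for the influence of disorder on a self-avoiding chain, where the Harris criterion is inconclusive. For a small fixed repulsion, we prove that the quenched free energy is strictly smaller than the annealed one, however weak the disorder is. This holds for a Gaussian potential and for arbitrary site weights, including site percolation. For a Gaussian potential of intensity $\beta$, the difference lies between $\exp(-\beta^{-4-\eta})$ and $\exp(-c\beta^{-2})$, where $\eta$ can be taken arbitrarily small if the repulsion is weak enough. The proof extends the multilinear change of measure of Berger and Lacoin to paths that are neither directed nor Markovian.
\end{abstract}

\maketitle

\section{Introduction}

The self-avoiding walk in a random environment describes a polymer with excluded volume in a medium with frozen impurities. A basic question is whether arbitrarily weak disorder affects its large-scale behavior. If a pure chain of length $T$ has size $\xi_T$, the criterion of Harris \cite{Har} predicts that it does when $T^2\xi_T^{-d}$ grows like a power of $T$, and that it does not when this quantity decays like a power. The renormalization analysis of Le Doussal and Machta \cite{LM} places the boundary between the two regimes at $d=4$.

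\medskip

In dimension $2$ the question was answered by Lacoin \cite{L14a}. On every supercritical percolation cluster, the number of self-avoiding paths is exponentially smaller than its mean. In higher dimensions such an inequality is known for strong disorder, for instance close to the percolation threshold when $d$ is large \cite{L14b}. General properties of the quenched critical point are given in \cite{CS}. To our knowledge, the inequality has not been proved for arbitrarily weak disorder in any dimension $d\ge3$, for either the strictly or the weakly self-avoiding walk.

\medskip

Dimension $4$ is delicate because self-avoidance works against the disorder. It swells the chain by a factor $(\log T)^{1/8}$, so that $T^2\xi_T^{-4}$ tends to zero. An effect of the disorder must therefore be accumulated over many scales. Marginal problems of this kind have been solved for pinning models \cite{GLT,BL18} and for directed polymers \cite{L10,BL17}, see \cite{BN,CRW} for recent developments. In those models the path is directed, its law is Markovian, and the annealed free energy is explicit. None of this holds for a self-avoiding chain. In this paper we settle the marginal case for the weakly self-avoiding walk.

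\subsection{Weakly self-avoiding walk in random environment}

Let $X=(X_t)_{t\ge0}$, with law $\bP$, be the continuous-time simple random walk on $\bbZ^4$ started from $0$, which jumps to each neighbor at rate one. Its local time is $L_T(x)=\int_0^T\ind_{\{X_t=x\}}\,dt$. We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the scalar product and the norm of $\ell^2(\bbZ^4)$. For a repulsion parameter $g>0$, the free energy of the pure model is
\[
\nu_c:=\lim_{T\to\infty}\frac1T\log\bE\big[e^{-g\|L_T\|^2}\big]\in(-\infty,0].
\]
By subadditivity the limit exists and equals the infimum over $T$.

The environment, with law $\bbP$, gives a weight $\zeta_x(l)$ to a stay of total duration $l$ at the site $x$. We consider two types of environment.
\begin{itemize}
\item[(G)] \emph{Gaussian potential.} Here $\zeta_x(l)=\exp(\beta\omega_xl-\beta^2l^2/2)$, where $\beta>0$ and the $\omega_x$ are i.i.d.\ standard Gaussian variables.
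\item[(S)] \emph{Site weights.} Here $\zeta_x(0)=1$ and $\zeta_x(l)=\zeta_x$ for $l>0$, where the $\zeta_x$ are i.i.d., non-negative, non-constant and have mean one.
\end{itemize}
The partition function is
\begin{equation}
Z_T:=\bE\Big[e^{-g\|L_T\|^2}\prod_{x\in\bbZ^4}\zeta_x(L_T(x))\Big].
\end{equation}
Type (G) is the lattice Edwards model in a random potential, with bare repulsion $g+\beta^2/2$. Type (S) includes site percolation with density $\varrho\in(0,1)$, for which $\zeta_x=\varrho^{-1}\ind_{\{x\text{ is open}\}}$. In both cases $\bbE[Z_T]$ is the partition function of the pure model, so $\nu_c$ is the \emph{annealed} free energy.

We do not address the existence of the \emph{quenched} free energy as a limit. For type (G) we work with the two quantities
\[
\Delta\tf_-(\beta):=\nu_c-\limsup_{T\to\infty}\frac{\bbE[\log Z_T]}T,\qquad
\Delta\tf_+(\beta):=\nu_c-\liminf_{T\to\infty}\frac{\bbE[\log Z_T]}T .
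\]
Jensen's inequality gives $0\le\Delta\tf_-\le\Delta\tf_+$. By Gaussian integration by parts, $-\partial_\beta\bbE[\log Z_T]$ equals $\beta$ times the mean of $\la L_T,L_T'\ra$ for two polymers sampled independently in the same environment. Thus $\Delta\tf_-(\beta)>0$ implies that this overlap, averaged over the intensities in $[0,\beta]$, is at least of order $T$.

\subsection{Main results}

Our first result shows that disorder is relevant. The repulsion is fixed first, and the environment may then be as close to a constant as one wishes.

\begin{theorem}\label{thm:main}
There exists $g_0>0$ such that, for every $g\in(0,g_0)$ and every environment of type {\rm(G)} or {\rm(S)},
\[
\limsup_{T\to\infty}\frac2T\log\bbE\big[\sqrt{Z_T}\big]<\nu_c=\lim_{T\to\infty}\frac1T\log\bbE[Z_T].
\]
In particular, $\limsup_{T\in\mathbb N}T^{-1}\log Z_T<\nu_c$ almost surely.
\end{theorem}

The second result shows that the gap is positive but smaller than every power of $\beta$.

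\begin{theorem}\label{thm:gap}
For every $\eta>0$ there exists $g_0(\eta)>0$ with the following property. If $g\in(0,g_0(\eta))$, there are $c,\beta_0>0$ such that, for all $\beta\in(0,\beta_0)$,
\[
\exp\big(-\beta^{-4-\eta}\big)\le\Delta\tf_-(\beta)\le\Delta\tf_+(\beta)\le\exp\big(-c\beta^{-2}\big).
\]
\end{theorem}

\subsection{Strategy of the proof and organization of the paper}

The key idea comes from the work of Berger and Lacoin \cite{BL17} on the directed polymer in dimension $1+2$, which builds on \cite{GLT,L10,BL18}. Weighting $\bbP$ by $Z_T$ amounts to planting a small bias along a random trajectory. If this bias can be detected, then $\bbE[\sqrt{Z_T}]$ is small. In a marginal dimension it is detected by a multilinear form of high order, because each additional order gains a sum over all scales.

In \cite{BL17} the form is built on the heat kernel, and its analysis relies on time ordering and on the Markov property. We use instead a form that detects \emph{every} sufficiently compact trajectory. There are three steps.
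\begin{itemize}
\item[(i)] We extract several independent signs from the disorder at each site. Each factor of the form reads its own family of signs, so the form is multilinear even though the sites are not ordered.
\item[(ii)] We coarse-grain the trajectory. Up to an exponentially small weight, most of its pieces are not much wider than a typical pure chain of the same length, simultaneously on many scales.
\item[(iii)] Compactness gives a lower bound on a quadratic energy of the local time. A spectral inequality turns this into a lower bound on the planted mean of the form, at any even order. No multi-point function of the walk is needed.
\end{itemize}
These steps are carried out in Section~\ref{sec:lower}, and the lemmas they require are proved in Section~\ref{sec:key}. Section~\ref{sec:upper} gives the upper bound of Theorem~\ref{thm:gap}. As in \cite{BL17}, it combines a second moment estimate with concentration.

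\subsection{What remains open?}

The two exponents in Theorem~\ref{thm:gap} do not match. Heuristically, the $j$-th dyadic scale contributes $\beta^2j^{-1/2}$ to the effective disorder. These contributions add up to one after $\beta^{-4}$ scales, so we expect $4$ to be the correct exponent.

We do not settle the cases of large $g$, of the strictly self-avoiding walk, or of dimension $3$. The obstacle lies in the pure model, for which we know no analogue of Lemma~\ref{lem:pure} below in those cases.

\subsection{Notation and estimates for the pure model}

We write $|\cdot|$ for the sup norm on $\bbZ^4$, and also for cardinality. For $s\le t$ we set
\[
w_{s,t}:=\exp\big(-g\|L_t-L_s\|^2-\nu_c(t-s)\big),\qquad w_t:=w_{0,t},\qquad c_t:=\bE[w_t],
\]
and we let $W_T:=e^{-\nu_cT}Z_T$. Then $\bbE[W_T]=c_T\ge1$ and $c_T=e^{o(T)}$. Since local times are non-negative,
\begin{equation}\label{eq:sub}
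w_{s,u}\le w_{s,t}\,w_{t,u}\qquad(s\le t\le u).
\end{equation}
The two factors on the right depend on disjoint families of increments of $X$, so they are independent. For $\gep\ge0$ the two-point function is
\[
G_\gep(x):=\int_0^\infty\bE\big[w_t\ind_{\{X_t=x\}}\big]e^{-\gep t}\,dt .
\]

We rely on the following three results, due to Bauerschmidt, Brydges and Slade \cite{BBS1,BBS2} and to Bauerschmidt, Slade, Tomberg and Wallace \cite{BSTW}. For every $p>0$ there is $g(p)>0$ such that, if $g\in(0,g(p))$, then for some constants $a_1,a_2,a_3>0$,
\begin{align}
\sum_xG_\gep(x)&\sim a_1\,\gep^{-1}|\log\gep|^{1/4}&&\text{as }\gep\downarrow0,\label{eq:chi}\\
\Big(\frac{\sum_x|x|_2^p\,G_\gep(x)}{\sum_xG_\gep(x)}\Big)^{1/p}&\sim a_2\,\gep^{-1/2}|\log\gep|^{1/8}&&\text{as }\gep\downarrow0,\label{eq:xi}\\
G_0(x)&\sim a_3\,|x|_2^{-2}&&\text{as }|x|\to\infty.\label{eq:G}
\end{align}
Here $|\cdot|_2$ is the Euclidean norm. These are the main theorems of \cite{BBS1}, \cite{BSTW} and \cite{BBS2}, respectively. The first two enter only through the following consequence, proved in Section~\ref{sec:pure}.

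\begin{lemma}\label{lem:pure}
Let $p>2$ and $g\in(0,g(p))$. There is a constant $C$ such that, whenever $m\ge2$ is a power of $2$,
\[
\sup_{t\le m}c_t\le C(\log m)^{1/2},\qquad
\bE\Big[w_m\max_{t\le m}|X_t|^p\Big]\le Cm^{p/2}(\log m)^{p/8+2}.
\]
\end{lemma}

\section{Lower bound}\label{sec:lower}

\subsection{Fractional moment and reduction to signs}

Given $T$ and a trajectory $X$, define the \emph{planted} law $\bbP^X$ by
\[
\frac{d\bbP^X}{d\bbP}:=\prod_x\zeta_x(L_T(x)).
\]
This is a probability measure. For every event $\cA$, the Cauchy--Schwarz inequality on $\cA^c$ and on $\cA$ gives
\begin{equation}\label{eq:CS}
\bbE\big[\sqrt{W_T}\big]\le\bE\big[w_T\,\bbP^X(\cA^c)\big]^{1/2}+\big(c_T\,\bbP(\cA)\big)^{1/2}.
\end{equation}
This remains true if the probability space is enlarged and $\cA$ depends on the additional randomness.

\begin{lemma}\label{lem:signs}
Let $N\ge1$. There exist $b>0$ and, on an enlarged probability space, variables $\sigma_{x,i}\in\{-1,1\}$, $x\in\bbZ^4$, $1\le i\le N$, with the following properties. Under $\bbP$ they are independent and uniform. For every $T$ and $X$, they are independent under $\bbP^X$, and
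\begin{equation}\label{eq:bias}
b\min(L_T(x),1)\le\bbE^X[\sigma_{x,i}]\le\tfrac12 .
\end{equation}
For type {\rm(G)} one can take $b=\min(\beta,1)/(5\sqrt N)$.
\end{lemma}

\begin{proof}
The construction is made independently at each site. For type (G), write $\omega_x=N^{-1/2}\sum_i\omega_{x,i}$ with independent standard Gaussian variables $\omega_{x,i}$. Let $\sigma_{x,i}$ be the sign of $\omega_{x,i}$ multiplied by an independent sign of mean $1/2$. Under $\bbP^X$ each $\omega_{x,i}$ is shifted by $s=\beta L_T(x)/\sqrt N$. The mean of $\sigma_{x,i}$ is then $\frac12\bbP(|\omega_0|\le s)\ge\frac15\min(s,1)$.

For type (S), let $f(\zeta)=\ind_{\{\zeta>1\}}-\bbP(\zeta_0>1)$ and $\gamma=\bbE[\zeta_0f(\zeta_0)]>0$. For $\sigma\in\{-1,1\}^N$ let $u(\sigma)=\prod_i(1+b\sigma_i)-1$, with $b\in(0,1/2]$ so small that $|u|\le\gamma$. Given $\zeta_x$, draw the signs at $x$ with probabilities $2^{-N}(1+f(\zeta_x)u(\sigma)/\gamma)$. Since $f(\zeta_x)$ is centered, their law under $\bbP$ is uniform. After weighting by $\zeta_x$, their law becomes $2^{-N}(1+u(\sigma))=\prod_i\frac{1+b\sigma_i}2$.
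\end{proof}

For the rest of this section we fix $\delta\in(0,1/32]$ and set
\begin{equation}\label{eq:param}
p:=202/\delta,\qquad q:=2\lceil1/(2\delta)\rceil,\qquad N:=81(q+1).
\end{equation}
We also fix $g\in(0,g(p))$. In Sections~\ref{sec:lower} and~\ref{sec:key}, the constants $c,C>0$ depend only on $\delta$ and $g$.

\begin{proposition}\label{prop:frac}
There exists $J_0=J_0(\delta,g)$ such that the following holds. If $J\ge J_0$ is an integer and \eqref{eq:bias} holds with $b^2\ge J^{-1/2+8\delta}$, then
\[
\limsup_{T\to\infty}\frac1T\log\bbE\big[\sqrt{W_T}\big]\le-e^{-3J}.
\]
\end{proposition}

Theorem~\ref{thm:main} follows by taking $\delta=1/32$ and $J$ large. Its almost sure statement comes from Markov's inequality and the Borel--Cantelli lemma.

For the lower bound in Theorem~\ref{thm:gap}, choose $\delta$ such that $4/(1-16\delta)<4+\eta$. Take $b=\beta/(5\sqrt N)$ and $J=\lceil b^{-4/(1-16\delta)}\rceil$. Since $\bbE[\log W_T]\le2\log\bbE[\sqrt{W_T}]$, we get $\Delta\tf_-(\beta)\ge e^{-3J}\ge\exp(-\beta^{-4-\eta})$ for small $\beta$.

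\subsection{Coarse-graining}

Throughout, $J$ is taken large enough. The time and space scales are
\[
m_j:=4^j,\qquad R_j:=2^jR,\qquad\text{where }R:=\lceil J^{1/8+\delta}\rceil .
\]
The multilinear form uses the $J$ scales $j\in(J,2J]$. We also need one larger scale, $j_*:=2J+\lceil\log_4J\rceil$. Set $M:=m_{2J}$, $M_*:=m_{j_*}$ and $\ell:=R_{2J}$, so that
\begin{equation}\label{eq:scales}
\ell^2=MR^2,\qquad JM\le M_*\le4JM,\qquad R_{j_*}\le2\sqrt J\,\ell .
\end{equation}
For $y\in\bbZ^4$ define a cell and an enlarged cell by
\[
\Lambda_y:=\big(\ell y+[0,\ell)^4\big)\cap\bbZ^4,\qquad
\widetilde\Lambda_y:=\big(\ell y+[-\ell,2\ell)^4\big)\cap\bbZ^4 .
\]

Let $T\ge M_*$ and $n:=\lfloor T/M_*\rfloor$. A \emph{$j$-block} is an interval $[im_j,(i+1)m_j]\subset[0,nM_*]$ with $i$ an integer. It is \emph{compact} if $|X_t-X_{im_j}|\le R_j$ for all $t$ in the block. The \emph{skeleton} of $X$ is the sequence $\cY=(y_0,\dots,y_n)$ defined by $X_{iM_*}\in\Lambda_{y_i}$. A sequence $\cY$ is \emph{admissible} if $y_0=0$ and
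\[
\prod_{i=1}^n\big(1+|y_i-y_{i-1}|\big)\le J^n .
\]
Since $\sum_y(1+|y|)^{-5}<\infty$, there are at most $(CJ^5)^n$ admissible sequences.

Fix $A\ge1$ such that $gA\ge100(2|\nu_c|+1)$. We call a trajectory \emph{regular} if it satisfies the following three conditions.
\begin{itemize}
\item[(a)] For each $j\in(J,2J]$ and for $j=j_*$, at most a fraction $1/100$ of the $j$-blocks are not compact.
\item[(b)] $\|L_T\|^2\le AnM_*/100$.
\item[(c)] Its skeleton is admissible.
\end{itemize}

\begin{lemma}\label{lem:regular}
We have $\bE[w_T\ind_{\{X\text{ is not regular}\}}]\le CJ^2e^{-n}$.
\end{lemma}

Let $X$ be regular. For $j\in(J,2J]$ and $t\in[0,nM_*]$, call the pair $(j,t)$ \emph{good} if $L_T(X_t)\le A$ and the $j$-block containing $t$ is compact. We measure sets of pairs with the product of the counting and Lebesgue measures. Since $\int_0^TL_T(X_t)\,dt=\|L_T\|^2$, conditions (a) and (b) show that at most a fraction $2/100$ of the pairs are not good.

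A $2J$-block $I$ is \emph{useful} if it is compact, it is contained in a compact $j_*$-block, and at least half of the pairs $(j,t)$ with $t\in I$ are good. By (a) and Markov's inequality, at most a fraction $6/100$ of the $2J$-blocks are not useful. In particular there are at least $nJ/2$ useful blocks. For a useful block $I$ we set
\[
\lambda_I(x):=\ind_{\{L_T(x)\le A\}}\int_I\ind_{\{X_t=x\}}\,dt .
\]
The total mass of $\lambda_I$ lies in $[M/2,M]$, and
\begin{equation}\label{eq:lambda}
\sum_{I\text{ useful}}\lambda_I(x)\le A\min(L_T(x),1).
\end{equation}
We say that $I$ starts in $\Lambda_y$ if the walk is in $\Lambda_y$ at the left endpoint of $I$. In that case $\lambda_I$ is supported in $\widetilde\Lambda_y$. Let $\cU=\cU(X)$ be the set of $y$ such that some useful block starts in $\Lambda_y$. By \eqref{eq:scales},
\begin{equation}\label{eq:U}
\cU\subset\cC(\cY):=\big\{y:\ |y-y_i|\le3\sqrt J\text{ for some }i<n\big\},\qquad|\cC(\cY)|\le nJ^3 .
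\end{equation}

\subsection{Choice of the multilinear form}

Each site belongs to exactly $81$ enlarged cells. We can therefore relabel the $N$ signs at $x$ as $\sigma_x^{y,i}$, where $y$ is such that $x\in\widetilde\Lambda_y$ and $0\le i\le q$. Define the kernel
\[
K(x):=\sum_{j=J+1}^{2J}4^{-j}\,\ind_{\{|x|\le2R_j\}} .
\]
With each cell we associate a multilinear and a linear statistic:
\begin{equation}\label{eq:Phi}
\Phi_y:=\sum_{x_0,\dots,x_q\in\widetilde\Lambda_y}\ \prod_{i=1}^qK(x_i-x_{i-1})\prod_{i=0}^q\sigma_{x_i}^{y,i},
\qquad
\Psi_y:=\frac1{9\ell^2}\sum_{x\in\widetilde\Lambda_y}\sigma_x^{y,0}.
\end{equation}
The pairs $(\Phi_y,\Psi_y)$, $y\in\bbZ^4$, are independent under both $\bbP$ and $\bbP^X$. The form $\Phi_y$ is the analogue of the one in \cite{BL17}. The statistic $\Psi_y$ deals with a possibility that does not arise for directed paths: the trajectory may keep returning to a small number of cells.

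\begin{lemma}\label{lem:key}
Let $h:=(b/A)^{q+1}M(J/4)^q$. Under the assumptions of Proposition~\ref{prop:frac}:
\begin{itemize}
\item[(i)] for every $y$, we have $\bbP(\Phi_y\ge h)\le\exp(-J^{1/(q+1)})$;
\item[(ii)] if $X$ is regular and $y\in\cU(X)$, we have $\bbP^X(\Phi_y\ge h)\ge12^{-q-1}$.
\end{itemize}
\end{lemma}

\subsection{The change of measure argument}

We now prove Proposition~\ref{prop:frac}. Set $\kappa:=\frac12\,12^{-q-1}$. Let $\cA$ be the event that there exist an admissible $\cY$ and a set $\cV\subset\cC(\cY)$ with $|\cV|\le n$ such that
\[
\Big(|\cV|\ge\kappa n\ \text{ and }\ \min_{y\in\cV}\Phi_y\ge h\Big)
\qquad\text{or}\qquad
\sum_{y\in\cV}\Psi_y\ge n\sqrt J .
\]
The number of pairs $(\cY,\cV)$ is at most $(CJ^5)^n(eJ^3)^n\le J^{9n}$. Since $|\widetilde\Lambda_y|=81\ell^4$, Hoeffding's inequality shows that $\sum_{y\in\cV}\Psi_y$ deviates from its mean by $n\sqrt J$ in a given direction with probability at most $e^{-nJ/2}$. This holds under both $\bbP$ and $\bbP^X$. Together with Lemma~\ref{lem:key}(i), it gives
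\begin{equation}\label{eq:null}
\bbP(\cA)\le J^{9n}\Big(e^{-\kappa nJ^{1/(q+1)}}+e^{-nJ/2}\Big)\le e^{-n}.
\end{equation}

We claim that, for every regular $X$,
\begin{equation}\label{eq:planted}
\bbP^X(\cA^c)\le e^{-\kappa n/4}.
\end{equation}
Suppose first that $|\cU|\ge n$, and fix $n$ elements of $\cU$. By Lemma~\ref{lem:key}(ii), the number of them for which $\Phi_y\ge h$ dominates a binomial variable of mean $2\kappa n$. This number is smaller than $\kappa n$ with probability at most $e^{-\kappa n/4}$. Otherwise $\cA$ occurs, by \eqref{eq:U}.

Suppose now that $|\cU|<n$. There are at least $nJ/2$ useful blocks, each of mass at least $M/2$. Hence \eqref{eq:bias}, \eqref{eq:lambda} and \eqref{eq:scales} give
\[
\bbE^X\Big[\sum_{y\in\cU}\Psi_y\Big]\ge\frac b{9A\ell^2}\cdot\frac{nJ}2\cdot\frac M2=\frac{bJn}{36AR^2}\ge cJ^{1/2+2\delta}n\ge2n\sqrt J .
\]
Taking $\cV=\cU$, we obtain $\bbP^X(\cA^c)\le e^{-nJ/2}$. This proves \eqref{eq:planted}.

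Inserting \eqref{eq:null}, \eqref{eq:planted} and Lemma~\ref{lem:regular} into \eqref{eq:CS}, we find
\[
\bbE\big[\sqrt{W_T}\big]\le\big(CJ^2e^{-n}+c_Te^{-\kappa n/4}\big)^{1/2}+\big(c_Te^{-n}\big)^{1/2}.
\]
Since $c_T=e^{o(T)}$, the $\limsup$ in Proposition~\ref{prop:frac} is at most $-\kappa/(8M_*)$. Finally $M_*\le4J\,16^J$ and $\log16<3$, so $\kappa/(8M_*)\ge e^{-3J}$ for large $J$. \qed

\section{Proof of the key lemmas}\label{sec:key}

\subsection{Proof of Lemma \ref{lem:key}(i)}

The kernel satisfies
\[
\|K\|^2\le2\sum_{J<j\le j'\le2J}4^{-j-j'}(5R_j)^4\le CJR^4 .
\]
Distinct sequences $(x_0,\dots,x_q)$ in \eqref{eq:Phi} give monomials that are orthonormal under $\bbP$. Therefore
\[
\bbE[\Phi_y^2]\le|\widetilde\Lambda_y|\,\|K\|^{2q}\le CM^2R^4(JR^4)^q .
\]
Our assumption on $b$ gives $b^2J/R^4\ge J^{4\delta}/16$. As $\delta q\ge1$, we get
\begin{equation}\label{eq:snr}
\frac{h^2}{\bbE[\Phi_y^2]}\ge\frac cJ\Big(\frac{b^2J}{R^4}\Big)^{q+1}\ge cJ^{4\delta(q+1)-1}\ge J^2 .
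\end{equation}
This is the step where the high order of the form is used.

The polynomial $\Phi_y$ has degree $q+1$ in uniform signs. The hypercontractive inequality \cite[Theorem 9.21]{OD} thus gives
\[
\bbE[|\Phi_y|^v]^{1/v}\le(v-1)^{(q+1)/2}\,\bbE[\Phi_y^2]^{1/2}\qquad(v\ge2).
\]
We take $v=J^{1/(q+1)}$. By \eqref{eq:snr} the right-hand side is at most $hJ^{-1/2}$, so $\bbP(\Phi_y\ge h)\le J^{-v/2}\le e^{-v}$. \qed

\subsection{Proof of Lemma \ref{lem:key}(ii)}

We first show that $\bbE^X[\Phi_y]\ge h$. Let $I$ be a useful block that starts in $\Lambda_y$. Write $\lambda=\lambda_I$, and let $\mu\le M$ be its total mass.

For $j\in(J,2J]$ and a $j$-block $I'\subset I$, let $u_{j,I'}$ be the Lebesgue measure of the set of $t\in I'$ for which $(j,t)$ is good. Any two positions of the walk during a compact $j$-block are within distance $2R_j$. Hence, by the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:energy}
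\sum_{x,x'}\lambda(x)K(x-x')\lambda(x')\ge\sum_{j,I'}\frac{u_{j,I'}^2}{m_j}
\ge\frac{\big(\sum_{j,I'}u_{j,I'}\big)^2}{\sum_{j,I'}m_j}\ge\frac{(JM/2)^2}{JM}=\frac{JM}4 .
\end{equation}

Consider the symmetric matrix $Q(x,x')=\sqrt{\lambda(x)}\,K(x-x')\sqrt{\lambda(x')}$ and the unit vector $e=\sqrt{\lambda/\mu}$. Since $q$ is even, Jensen's inequality for the spectral measure of $Q$ at $e$ gives $\la e,Q^qe\ra\ge\la e,Qe\ra^q$. This is the easy case of the inequality of Blakley and Roy \cite{BR}. With \eqref{eq:energy}, it yields
\[
\sum_{x_0,\dots,x_q}\ \prod_{i=1}^qK(x_i-x_{i-1})\prod_{i=0}^q\lambda(x_i)=\mu\,\la e,Q^qe\ra\ge\mu\Big(\frac{JM}{4\mu}\Big)^q\ge M(J/4)^q .
\]
By \eqref{eq:bias} and \eqref{eq:lambda}, we have $\bbE^X[\sigma_x^{y,i}]\ge b\lambda(x)/A$. The factors in each monomial of $\Phi_y$ are independent, $K$ is non-negative, and $\lambda$ is supported in $\widetilde\Lambda_y$. It follows that $\bbE^X[\Phi_y]\ge h$.

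It remains to bound from below the probability that $\Phi_y$ is at least its mean. Under $\bbP^X$, reveal the families $\sigma^{y,0},\dots,\sigma^{y,q}$ one after the other. This writes $\Phi_y-\bbE^X[\Phi_y]$ as a sum of $q+1$ martingale increments. Given the past, each increment has the form $S=\sum_xa_x\xi_x$, where the $a_x$ are fixed and the $\xi_x$ are independent recentered signs.

In the rest of this proof, probabilities and expectations are conditional on the past. By \eqref{eq:bias}, $|\xi_x|\le3/2$ and $\bbE^X[\xi_x^2]\ge3/4$. So $\bbE^X[\xi_x^4]\le3\,\bbE^X[\xi_x^2]^2$, and therefore $\bbE^X[S^4]\le3\,\bbE^X[S^2]^2$. Since $S$ is centered, the H\"older and Cauchy--Schwarz inequalities give
\[
\tfrac13\,\bbE^X[S^2]\le\bbE^X[|S|]^2=4\,\bbE^X[S_+]^2\le4\,\bbE^X[S^2]\,\bbP^X(S>0).
\]
Thus $\bbP^X(S\ge0)\ge1/12$, which also holds if $S$ vanishes identically. All $q+1$ increments are therefore non-negative with probability at least $12^{-q-1}$. \qed

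\subsection{Proof of Lemma \ref{lem:regular}}

We call $\bE[w_T\ind_E]$ the weight of an event $E$. We bound weights by splitting the trajectory into blocks with \eqref{eq:sub}. The remaining interval $[nM_*,T]$ contributes a factor of at most $C\sqrt J$.

Let $j\in(J,j_*]$. By Lemma~\ref{lem:pure} and \eqref{eq:param},
\begin{equation}\label{eq:oneblock}
c_{m_j}\le C\sqrt J,\qquad
\bE\Big[w_{m_j}\max_{t\le m_j}\big(|X_t|/R_j\big)^p\Big]\le CJ^{2-p\delta}=CJ^{-200}.
\end{equation}
Let $k\ge n$ be the number of $j$-blocks. We sum over the possible sets of non-compact blocks. The weight of the event that (a) fails at scale $j$ is then at most
\[
C\sqrt J\cdot2^k(C\sqrt J)^k(CJ^{-200})^{k/100}\le C\sqrt J\,e^{-n}.
\]

Since $T\le2nM_*$, the weight of the event that (b) fails is at most $\exp(|\nu_c|T-gAnM_*/100)\le e^{-n}$.

For (c), note that $1+|y_i-y_{i-1}|\le2+|X_{iM_*}-X_{(i-1)M_*}|/\ell$. By \eqref{eq:scales} and \eqref{eq:oneblock},
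\[
\bE\Big[w_{M_*}\big(2+|X_{M_*}|/\ell\big)^5\Big]\le CJ^{5/2}\,\bE\Big[w_{M_*}\Big(1+\big(|X_{M_*}|/R_{j_*}\big)^p\Big)\Big]\le CJ^3 .
\]
By Markov's inequality, the weight of the event that (c) fails is at most $C\sqrt J\,(CJ^3)^nJ^{-5n}\le C\sqrt J\,e^{-n}$. Adding these $J+3$ bounds proves the lemma. \qed

\subsection{Proof of Lemma \ref{lem:pure}}\label{sec:pure}

To pass from Laplace transforms to fixed times we average over a cut point, a device used for self-avoiding walks in \cite{Hut}. By \eqref{eq:sub}, we have $\sqrt{c_t}\le(c_s+c_{t-s})/2$. Averaging over $s\in[0,t]$ and using \eqref{eq:chi}, we get for $t\ge2$
\[
\sqrt{c_t}\le\frac1t\int_0^tc_s\,ds\le\frac et\sum_xG_{1/t}(x)\le C(\log t)^{1/4}.
\]
For $t\le2$ we have $c_t\le e^{2|\nu_c|}$. This proves the first bound. Similarly,
\[
\bE[w_t|X_t|^p]\le2^p\Big(\bE[w_s|X_s|^p]\,c_{t-s}+c_s\,\bE[w_{t-s}|X_{t-s}|^p]\Big).
\]
Averaging over $s$ and using \eqref{eq:chi} and \eqref{eq:xi}, we get for $t\ge2$
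\[
\bE[w_t|X_t|^p]\le\frac{C(\log t)^{1/2}}t\sum_x|x|^pG_{1/t}(x)\le Ct^{p/2}(\log t)^{p/8+3/4}.
\]
We now split $[0,m]$ into three intervals. For integers $0\le s<t\le m$ this gives
\[
\bE[w_m|X_t-X_s|^p]\le C(t-s)^{p/2}(\log m)^{p/8+7/4}.
\]
When $t=s+1$, this holds because the number of jumps in a unit interval is Poisson. For the same reason, it then also holds with $\max_{u\in[s,s+1]}|X_u-X_s|$ in place of $|X_t-X_s|$. Finally,
\[
\max_{t\le m}|X_t|\le\sum_{k=0}^{\log_2m}\ \max_{i<m2^{-k}}\big|X_{(i+1)2^k}-X_{i2^k}\big|+\max_{i<m}\ \max_{u\in[i,i+1]}|X_u-X_i| .
\]
The norm of the right-hand side in $L^p(w_m\,d\bP)$ is at most
\[
C(\log m)^{1/8+7/(4p)}\sum_{k=0}^{\log_2m}(m2^{-k})^{1/p}\,2^{k/2}.
\]
Since $p>2$, the sum is at most $C\sqrt m$. \qed

\section{Upper bound}\label{sec:upper}

In this section the environment is of type (G), $\beta$ is small, and $g<g(3)$. Constants depend only on $g$. We use the bound
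\begin{equation}\label{eq:Gbound}
G_0(x)\le C(1+|x|)^{-2}\qquad(x\in\bbZ^4).
\end{equation}
Outside a finite box $B$ it follows from \eqref{eq:G}. To see that $G_0$ is finite in $B$, cut the walk at its last entrance into $B$, if there is one, and note that a piece of duration $t$ confined to $B$ satisfies $\|L\|^2\ge t^2/|B|$.

Let $m$ be a large power of $2$, and set $r:=\lceil m^{2/3}\rceil$ and $V_x(y):=(1+|y-x|)^{-2}$. For a constant $C_1$ chosen below, define
\[
\cB:=\Big\{\max_{t\le m}|X_t|\le r,\ \ \sup_x\,\la V_x,L_m\ra\le C_1\log m\Big\},
\]
and let $W_m^{\cB}:=\bE[w_m\ind_{\cB}\prod_x\zeta_x(L_m(x))]$.

\begin{lemma}\label{lem:second}
There exist $C_1$ and $c_0\in(0,1/C_1]$ such that, if $m$ is large enough and $\beta^2\log m\le c_0$, then
\[
\bbE[W_m^{\cB}]\ge\tfrac12,\qquad\bbE\big[(W_m^{\cB})^2\big]\le C\log m .
\]
\end{lemma}

\subsection{Concentration and concatenation}

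Let $m$ be the largest power of $2$ such that $\beta^2\log m\le c_0$. On $\cB$ we have $L_m(x)\le C_1\log m$ for all $x$, and hence $\beta^2\|L_m\|^2\le m$. So $\omega\mapsto\log W_m^{\cB}$ is $\sqrt m$-Lipschitz. By Lemma~\ref{lem:second} and the Paley--Zygmund inequality, $\bbP(W_m^{\cB}\ge1/4)\ge c/\log m$. Gaussian concentration then implies
\begin{equation}\label{eq:logW}
\bbE[\log W_m^{\cB}]\ge-\log4-C\sqrt{m\log\log m}\ge-r .
\end{equation}

Successive pieces of the walk interact, so we place them in disjoint boxes. Let $x_i:=(5ir,0,0,0)$, $t_i:=i(m+1)$ and $n:=\lfloor T/(m+1)\rfloor$. We restrict $W_T$ to the trajectories that behave as follows.
\begin{itemize}
\item For $i<n$, the path $(X_{t_i+t}-x_i)_{t\le m}$ starts at $0$ and belongs to $\cB$.
\item For $i<n$, during $[t_i+m,t_{i+1}]$ the walk follows a prescribed shortest lattice path from its current position to $x_{i+1}$. We call this piece a connector.
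\item The walk does not jump during $[t_n,T]$.
\end{itemize}

The $i$-th connector has at most $9r$ steps, so its probability is at least $e^{-8}/(9r)!$. It stays in $D_i:=x_i+[-r,5r]\times[-r,r]^3$ and has duration one. Its contribution to $\la\omega,L_T\ra$ is thus at least $-\max_{D_i}|\omega_x|$, whose mean is at least $-C\sqrt{\log r}$.

The pieces of duration $m$ have disjoint ranges. Each connector meets at most two of them, and at most two other connectors. Hence $\|L_T\|^2$ exceeds the sum of the squared norms of the local times of these pieces by at most $Cn\log m+Cm^2$. Recalling that $\nu_c\le0$, we obtain
\[
\bbE[\log W_T]\ge n\big(\bbE[\log W_m^{\cB}]-Cr\log r\big)-Cm^2 .
\]
With \eqref{eq:logW}, this gives $\Delta\tf_+(\beta)\le Cm^{-1/3}\log m$. Since $m\ge\frac12e^{c_0/\beta^2}$, the upper bound of Theorem~\ref{thm:gap} follows. \qed

\subsection{Second moment estimate, proof of Lemma \ref{lem:second}}

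Let $V\ge0$ be a function on $\bbZ^4$. We expand $e^{\la V,L_m\ra}$ as a series of integrals over ordered times, and apply \eqref{eq:sub} at these times. Lemma~\ref{lem:pure} bounds the contribution of the last piece. With $y_0=0$, we obtain
\begin{equation}\label{eq:khas}
\bE\big[w_me^{\la V,L_m\ra}\big]\le C\sqrt{\log m}\ \sum_{k\ge0}\ \sum_{y_1,\dots,y_k}\ \prod_{i=1}^kG_0(y_i-y_{i-1})V(y_i).
\end{equation}

Fix $|x|\le2r$, and take $V(y)=\alpha V_x(y)\ind_{\{|y|\le r\}}$ and $\varphi(y)=(1+|y-x|)^{-1}$. In dimension $4$ one has
\[
\sum_z(1+|z-y|)^{-2}(1+|z|)^{-3}\le C(1+|y|)^{-1}.
\]
By \eqref{eq:Gbound}, we can therefore fix $\alpha>0$ such that $\sum_zG_0(z-y)V(z)\varphi(z)\le\varphi(y)/2$ for all $y$. Since $\varphi\ge1/(4r)$ on the support of $V$, the series in \eqref{eq:khas} is at most $1+4r$.

Choose $C_1=5/\alpha$. For $|x|>2r$, any path that stays in $[-r,r]^4$ satisfies $\la V_x,L_m\ra\le m/r^2\le1$. For $|x|\le2r$ we use Markov's inequality and a union bound. Together with Lemma~\ref{lem:pure} for $p=3$, this gives
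\[
\bE[w_m\ind_{\cB^c}]\le Cm^{3/2}r^{-3}(\log m)^3+Cr^5m^{-5}\sqrt{\log m}.
\]
The right-hand side tends to zero and $c_m\ge1$. So $\bbE[W_m^{\cB}]=\bE[w_m\ind_{\cB}]\ge1/2$ for large $m$.

For the second moment, let primes refer to an independent copy of the walk. A Gaussian computation gives
\[
\bbE\big[(W_m^{\cB})^2\big]=\bE^{\otimes2}\Big[w_mw_m'\ind_{\cB}\ind_{\cB'}\,e^{\beta^2\la L_m',L_m\ra}\Big].
\]
Fix the second walk in $\cB'$ and apply \eqref{eq:khas} with $V=\beta^2L_m'$. By \eqref{eq:Gbound},
\[
\sup_y\sum_zG_0(z-y)V(z)\le CC_1\beta^2\log m\le\tfrac12
\]
if $c_0$ is small enough. The series in \eqref{eq:khas} is then at most $2$. Integrating over the second walk, we conclude that $\bbE[(W_m^{\cB})^2]\le Cc_m\sqrt{\log m}\le C\log m$. \qed

\end{document}
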